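\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\f}{\frac}
\newcommand{\half}{\tfrac12}
\newcommand{\xy}{\langle x,y\rangle}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}

\begin{document}
\title{On the local classification of dually flat $\ab$-metrics\\
and general $\ab$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine explicitly the non-Riemannian dually flat $\ab$-metrics
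$F=\a\phi(\b/\a)$ in every dimension $n\geq2$, with no condition on $\phi'(0)$.
For $n\geq3$ we also determine, near each non-Riemannian point, all dually flat
metrics $F=\a\phi(x,\b/\a)$, where $\phi$ may depend arbitrarily on the point.
As a consequence, a conjecture of C.~Yu on general $\ab$-metrics holds generically
outside one explicit family, and this family contains counterexamples.
\end{abstract}

\section{Introduction}
Dually flat Riemannian metrics come from the work of S.-I.~Amari and H.~Nagaoka on
information geometry \cite{AN}, and Z.~Shen carried the notion over to Finsler
geometry \cite{Shen}. A Finsler metric $F$ on an open set $U\subseteq\RR^n$ is
{\it dually flat} if
\begin{equation}\label{df}
[F^2]_{x^ky^l}y^k=2[F^2]_{x^l}.
\end{equation}
A metric on a manifold is {\it locally dually flat} if (\ref{df}) holds in suitable
coordinates around each point. The Riemannian solutions of (\ref{df}) are locally
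the Hessian metrics.

Let $\a=\sqrt{a_{ij}y^iy^j}$ be a Riemannian metric, $\b=b_iy^i$ a $1$-form and
$b=\|\b\|_\a$. The dually flat Randers metrics $\a+\b$ were characterized by
X.~Cheng, Z.~Shen and Y.~Zhou \cite{CSZ}. C.~Yu \cite{YuR} deduced that {\it a
Randers metric is dually flat exactly when its navigation data $(\ba,\bb)$ satisfy}
\begin{equation}\label{pair}
G^i_{\ba}=2\theta y^i+\ba^2\theta^i,\qquad
\bar b_{i|j}=2\theta_i\bar b_j+c(x)\bar a_{ij}
\end{equation}
{\it for a $1$-form $\theta$ and a function $c$.} Here $G^i_{\ba}$ are the spray
coefficients of $\ba$. In this situation $\ba$ is dually flat, and $\bb$ is said to
be {\it dually related} to $\ba$. We call a solution of (\ref{pair}) a {\it dual
pair}. All dually flat Randers metrics were later constructed explicitly by H.~Liu
and X.~Mo \cite{LM}.

For {\it $\ab$-metrics} $F=\a\phi(s)$, $s=\b/\a$, Q.~Xia \cite{Xia} characterized
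dual flatness when $n\geq3$ and $\phi'(0)\neq0$. Apart from a trivial case,
$\chi=\phi^2$ has to satisfy
\begin{equation}\label{ode}
\chi''=k_1(2\chi-s\chi')+s(k_2-k_3s^2)(\chi'-s\chi'')
\end{equation}
with constants $k_1,k_2,k_3$. Put $\Delta(t)=1+k_2t-k_3t^2$. Building on Xia's
work, Yu obtained the following result.

\begin{theorem}[\cite{Yu}]\label{yu}
Let $n\geq3$ and let $F=\a\phi(\b/\a)$ be non-Riemannian, with $\phi'(0)\neq0$ and
$\phi^2$ a solution of (\ref{ode}). Then $F$ is dually flat if and only if
$$\a=\eta_0(\bar b^2)\sqrt{\ba^2-\f{k_2-k_3\bar b^2}{\Delta(\bar b^2)}\bb^2},\qquad
\b=-\f{\eta_0(\bar b^2)}{\sqrt{\Delta(\bar b^2)}}\,\bb$$
for a dual pair $(\ba,\bb)$, where
$\eta_0(t)=\exp\int_0^t\f{k_1-k_2+k_3r}{4\Delta(r)}\,dr$.
\end{theorem}

These formulas give $\bar b=b$, so the statement presupposes $\Delta(b^2)>0$. This
is a real restriction, see Example \ref{ex2}.

The {\it general $\ab$-metrics} $F=\a\phi(b^2,\b/\a)$ of \cite{YZ} form a larger
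class. It contains the spherically symmetric metrics, among which many dually flat
ones are known \cite{HLM}. In \cite{YuG}, Yu assumed that $(\a,\b)$ is a dual pair
with $c\neq-2\theta_kb^k$. He showed that dual flatness then amounts to
\begin{equation}\label{yupde}
4\chi_{b^2}-2s\chi_{b^2s}=\chi_{ss},\qquad\chi=\phi^2,
\end{equation}
and solved this equation. He conjectured that {\it for $n\geq3$ every dually flat
general $\ab$-metric can be rewritten as $\ba\bar\phi(\bar b^2,\bb/\ba)$ with a dual
pair $(\ba,\bb)$, where $\bar\phi^2$ satisfies (\ref{yupde}) unless the pair is
trivial}, that is, unless $\bar b$ is constant.

The aim of this paper is to remove the restrictions in Theorem \ref{yu}, to make its
conclusion explicit, and to decide this conjecture. We consider all metrics
$F=\a\phi(x,\b/\a)$, where $\phi(x,s)$ is smooth and positive near
$\{|s|\leq b(x)\}$. Nothing is assumed about $\a$ and $\b$. We say that $F$ is
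{\it non-Riemannian at $x$} if $F^2(x,\cdot)$ is not a quadratic form.

Two ingredients enter the statements. A {\it projective change at $x_0$} is a map
$$T(x)=x_0+\f{\Lambda x}{\ell(x)},\qquad\ell(x)=1+\langle v,x\rangle,\qquad
\Lambda\in GL(n,\RR),\quad v\in\RR^n.$$
It acts on $F$, and in the same way on $\a$ and $\b$, by
$$F^T(x,y)=\sqrt{\ell(x)}\,F\big(T(x),dT_x(y)\big).$$
This operation is invertible and preserves dual flatness. Next, for constants
$b_0\geq0$, $\lambda$ and $\mu$, put
\begin{equation}\label{zeta}
w=\sqrt{1+\mu|x|^2},\qquad\zeta=\f1w\Big(b_0x^1+\f{\lambda|x|^2}{1+w}\Big),\qquad
X=2\lambda\zeta-\mu\zeta^2,
\end{equation}
\begin{equation}\label{model}
\ba=w^{-3/2}\sqrt{w^2|y|^2-\mu\xy^2},\qquad\bb=\sqrt w\,\zeta_{x^i}y^i.
\end{equation}
Near the origin this is a dual pair, and $\bar b^2=b_0^2+X$.

\begin{theorem}\label{main1}
Let $F=\a\phi(x,\b/\a)$ be a Finsler metric on $U\subseteq\RR^n$, $n\geq3$, which is
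non-Riemannian at $x_0$. Then $F$ is dually flat near $x_0$ if and only if there are
a projective change $T$ at $x_0$ and constants $\lambda,\mu$ such that, near the
origin,
\begin{equation}\label{normal}
(F^T)^2=\ba^2\chi(\zeta,\bb/\ba).
\end{equation}
Here $\zeta,\ba,\bb$ are given by (\ref{zeta}) and (\ref{model}) with $b_0=1$, and
$\chi(\zeta,s)$ satisfies
\begin{equation}\label{pde}
2\chi_\zeta-s\chi_{\zeta s}=(\lambda-\mu\zeta)\chi_{ss}\qquad\text{for }s^2\leq1+X.
\end{equation}
\end{theorem}

Near an interior point of its Riemannian locus, a dually flat metric is a Hessian
metric. Hence Theorem \ref{main1} gives the local structure on a dense open subset
of $U$. The theorem is false for $n=2$ (Example \ref{ex4}). For Yu's conjecture it
yields the following alternative.

\begin{corollary}\label{conj}
Let $F$ be as in Theorem \ref{main1} and dually flat near $x_0$. Then at least one
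of the following holds.
\begin{enumerate}[(i)]
\item $F$ has the form conjectured by Yu around every point near $x_0$, except
possibly the points of one hyperplane.
\item $(F^T)^2=F_0(y)^2+k(x^1)(y^1)^2$ for a projective change $T$, a function $k$
and a Minkowski norm $F_0=|y|\phi_0(y^1/|y|)$.
\end{enumerate}
The family (ii) contains dually flat general $\ab$-metrics for which the conjecture
fails on every open set.
\end{corollary}

For $\ab$-metrics we can also treat surfaces.

\begin{theorem}\label{main2}
Let $F=\a\phi(\b/\a)$ be a Finsler metric on $U\subseteq\RR^n$, $n\geq2$, which is
non-Riemannian at $x_0$, and let $b_0=b(x_0)$. Then $F$ is dually flat near $x_0$ if
and only if, for some projective change $T$ at $x_0$, one of the following holds
near the origin.
\begin{enumerate}[(a)]
\item $\a^T=|y|$ and $\b^T=b_0y^1$, with no condition on $\phi$.
\item $\phi^2$ satisfies (\ref{ode}) at all values taken by $\b^T/\a^T$, and
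\begin{equation}\label{explicit}
\a^T=\eta(X)\sqrt{\ba^2+\f{k_3X}{M(X)}\bb^2},\qquad
\b^T=\f{\eta(X)}{\sqrt{M(X)}}\,\bb.
\end{equation}
Here $X,\ba,\bb$ are given by (\ref{zeta}) and (\ref{model}) with
$(\lambda,\mu)\neq(0,0)$, and
$$M(X)=1-k_2X-k_3X^2,\qquad\eta(X)=\exp\int_0^X\f{k_1+k_3t}{4M(t)}\,dt.$$
\end{enumerate}
Case (b) can occur only if $\phi'(0)\neq0$.

Suppose in addition that $U$ is connected, that $F$ is dually flat on $U$, and that
$\phi^2$ is not of the form $c+c's^2$ on any neighborhood of $0$. Then the zeros of
$\b$ are isolated, and (b) holds at each of them with $b_0=0$ and $\lambda\neq0$.
\end{theorem}

The last condition on $\phi$ is automatic when $\phi'(0)\neq0$. The theorem shows in
particular that {\it near a non-Riemannian point, a reversible dually flat
$\ab$-metric is a projective change of a Minkowski norm}.

The proofs use neither Xia's theorem nor Theorem \ref{yu}. We first derive a
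first-order system for $\a$ and $\b$ from the rotational symmetry of the tangent
norms. We then simplify it by Yu's method of $\b$-deformations \cite{YuH,YuR,Yu},
with one modification: our deformation factors are constant along the leaves of
$\ker\b$, but need not be functions of $b$. This is what allows us to treat the
cases where $b$ is constant. Section \ref{s5} solves (\ref{pde}), and Section
\ref{s6} contains the examples.

\section{Preliminaries}
All Finsler metrics are smooth and strongly convex on the whole slit tangent bundle.
For a function $f(x,y)$ put
$$df=f_{x^k}dx^k,\qquad\delta f=f_{y^k}dx^k.$$
Thus $d$ is the exterior derivative in $x$ with $y$ held fixed. A form
$\Omega_k(x,y)dx^k$ is {\it $\delta$-closed} if $\partial\Omega_k/\partial y^l$ is
symmetric. If $f$ is positively homogeneous of degree $r$ in $y$ and $\sg$ is a
$1$-form on $U$, put
$$D_\sg f=df-\tfrac r2f\sg-\sg(y)\,\delta f,\qquad
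f^T(x,y)=\ell^{r/2}f\big(T(x),dT_x(y)\big).$$
The first assertion below is a standard reformulation of (\ref{df}). The second is a
version of the classical projective invariance of the Hessian and of John's
ultrahyperbolic equation \cite{John}.

\begin{lemma}\label{inv}
Let $\sg$ be any $1$-form. Then $F$ is dually flat if and only if $D_\sg F^2$ is
$\delta$-closed. For a projective change $T$,
\begin{equation}\label{transf}
\delta f^T=\ell^{r/2}T^*\delta f,\qquad
D_{T^*\sg-d\ln\ell}\,f^T=\ell^{r/2}T^*D_\sg f.
\end{equation}
In particular $F^T$ is dually flat if and only if $F$ is.
\end{lemma}
\begin{proof}
Let $L=F^2$. Equation (\ref{df}) says that $3\,dL=\delta(L_{x^k}y^k)$, so it implies
that $dL$ is $\delta$-closed. Conversely, if $dL$ is $\delta$-closed, then
$L_{x^ky^l}y^k=L_{x^ly^k}y^k=2L_{x^l}$. Moreover $dL-D_\sg L=\delta(\sg(y)L)$.

Let $\gamma=-d\ln\ell$. Since $\ell T$ is affine,
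$T_{x^jx^k}=\gamma_jT_{x^k}+\gamma_kT_{x^j}$. The chain rule and Euler's theorem
give the first formula of (\ref{transf}) and
$df^T=\ell^{r/2}T^*df+\gamma(y)\delta f^T+\tfrac r2f^T\gamma$. The second formula
follows.
\end{proof}

In the computations $\b$ denotes the form $b_idx^i$, and we write
$$A=\half\a^2,\quad B=\b(y),\quad\xi=\delta A=a_{kj}y^jdx^k,\quad
V=a^{ij}b_j\partial_i,\quad H=\ker\b.$$
With $\chi=\phi^2$ we have $F^2=\Phi(x,A,B)$, where $\Phi=2A\chi(x,B/\sqrt{2A})$.
Put
$$P=\Phi_A=2\chi-s\chi_s,\qquad Q=\Phi_B=\a\chi_s,\qquad J=\chi_s-s\chi_{ss}.$$
Since $AP+\half BQ=\Phi$,
\begin{equation}\label{chain}
D_\sg F^2=d_x\Phi+P\,D_\sg A+Q\,D_\sg B,
\end{equation}
where $d_x$ is taken with $A$ and $B$ fixed.

The metric is Riemannian at $x$ exactly when $\chi=c+c's^2$ on $[-b,b]$. For $b>0$
this means $J\equiv0$ on $[-b,b]$. Fix a non-Riemannian point and put $R=A/B^2$,
$R_0=1/(2b^2)$. On each of the half-spaces $\pm B>0$,
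\begin{equation}\label{Gamma}
F^2=B^2\Gamma(R),\qquad P=\Gamma',\qquad Q=2B(\Gamma-R\Gamma'),\qquad
\Gamma''=-s^3J,
\end{equation}
with $\Gamma$ smooth on $[R_0,\infty)$. {\it We always choose the half-space so that
$\Gamma''\not\equiv0$.} Both $\Gamma/R$ and $\Gamma'$ tend to $2\chi(x,0)>0$ as
$R\to\infty$.

\begin{lemma}\label{indep}
The functions $1,\Gamma',R\Gamma',\Gamma$ are linearly independent on each half-line
on which $\Gamma''\not\equiv0$. Hence $AP$, $B^2P$ and $BQ$ are linearly independent
functions of $y$ at a non-Riemannian point.
\end{lemma}
\begin{proof}
Suppose $h_0+(h_1R+h_2)\Gamma'+h_3\Gamma=0$. Dividing by $R$ and letting
$R\to\infty$ gives $h_3=-h_1$. Differentiation then gives $(h_1R+h_2)\Gamma''=0$, so
all $h_i$ vanish. The last assertion follows from (\ref{Gamma}).
\end{proof}

\begin{lemma}\label{order}
Let $Y$ be a smooth solution of $qY'+rY=0$ on an interval, where $q\not\equiv0$ and
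$r$ are polynomials. Let $z$ be a point of the interval, possibly an endpoint, which
is not a multiple zero of $q$. Then either $Y\equiv0$ near $z$, or $Y$ has a finite
order of vanishing $N\geq0$ at $z$. In the second case $N=-r(z)/q'(z)$ if $q(z)=0$.
If all zeros of $q$ are simple and $Y\not\equiv0$, the second case holds at every
point.
\end{lemma}
\begin{proof}
The case $q(z)\neq0$ is clear. On each side of a simple zero,
$Y(t)=C_\pm|t-z|^Ng(t)$ with $N=-r(z)/q'(z)$ and $g$ analytic and nonzero. If one of
$C_\pm$ is nonzero, smoothness forces $N\in\{0,1,2,\dots\}$ and $Y^{(N)}(z)\neq0$.
For the last assertion, note that the set where $Y$ vanishes to infinite order is
then open and closed.
\end{proof}

The rest of this section concerns the system
\begin{equation}\label{S}
D_\sg A=A\om_1+B^2\om_2,\qquad D_\sg B=p\,\xi+B\om_3,
\end{equation}
where $\sg,\om_1,\om_2,\om_3$ are $1$-forms and $p$ is a function on $U$. Put
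$\om_0=p\b$. Since $\half db^2$ is the value of $dB-dA$ at $y=V$, the system implies
\begin{equation}\label{db}
\half db^2=\om_0+b^2(\om_3-\half\om_1)-b^4\om_2.
\end{equation}
We call $(A,B)$ {\it admissible} if (\ref{S}) holds with $\om_i=c_i\b$ for some
functions $c_1,c_2,c_3$. In components this reads
\begin{equation}\label{comp}
\begin{aligned}
\partial_ka_{ij}&=\sg_ka_{ij}+\sg_ia_{jk}+\sg_ja_{ik}+(c_1a_{ij}+2c_2b_ib_j)b_k,\\
\partial_kb_j&=\half\sg_kb_j+\sg_jb_k+pa_{jk}+c_3b_jb_k.
\end{aligned}
\end{equation}
Computing the Christoffel symbols, one sees that the dual pairs are exactly the
solutions with $\om_1=\om_2=\om_3=0$, where $\sg=4\theta$ and $p=c+2\theta_kb^k$. By
(\ref{transf}), projective changes preserve dual pairs.

In the next two lemmas the quadratic form $A$ may be degenerate.

\begin{lemma}\label{ricci}
Let $(A,B)$ be admissible, and put
$$\Theta_y=d(\sg(y))-\sg(y)\sg-2pB\om_2,\qquad
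\varpi=dp-\half p\sg+p(\om_1-\om_3).$$
Then $d\b=-\half\sg\wedge\b$, $d\om_0=\varpi\wedge\b$,
$d\sg(Y,Z)=\Theta_Z(Y)-\Theta_Y(Z)$, and
\begin{align}
\Theta_y\wedge\xi+A(d\sg+d\om_1)+B^2d\om_2&=0,\label{I}\\
\Theta_y\wedge\b+B(\half d\sg+d\om_3)+\varpi\wedge\xi&=0.\label{II}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{comp}), $d\b=-\half\sg\wedge\b$ and $d\xi=\om_1\wedge\xi$. The formulas for
$d\om_0$ and $d\sg$ now follow from the definitions. To get (\ref{I}) and
(\ref{II}), apply $d$ to
$$dA=A\sg+\sg(y)\xi+A\om_1+B^2\om_2,\qquad dB=\half B\sg+\sg(y)\b+p\xi+B\om_3,$$
and substitute for $dA$, $dB$, $d\b$ and $d\xi$.
\end{proof}

\begin{lemma}\label{deform}
Let $(A,B)$ be admissible. Let $\kappa$, $\rho$ and $\nu>0$ be functions whose
differentials are multiples of $\b$. Then
$$\bar A=e^{2\rho}(A+\half\kappa B^2),\qquad\bar B=\nu B$$
is admissible, with $\bar\sg=\sg+\kappa\om_0$, $\bar p=\nu e^{-2\rho}p$ and
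\begin{align*}
\bar\om_1&=\om_1-\kappa\om_0+2d\rho,\qquad
\bar\om_3=\om_3-\tfrac52\kappa\om_0+d\ln\nu,\\
\bar\om_2&=e^{2\rho}\nu^{-2}\big\{\om_2+\kappa(\om_3-\half\om_1)-\kappa^2\om_0
+\half d\kappa\big\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\tilde A=A+\half\kappa B^2$ and $\tilde\xi=\xi+\kappa B\b$. Then
\begin{align*}
D_{\bar\sg}\tilde A&=A\om_1+B^2\om_2+\kappa B(p\xi+B\om_3)+\half B^2d\kappa
-\kappa\tilde A\om_0-\kappa pB\tilde\xi,\\
D_{\bar\sg}B&=p\xi+B\om_3-\tfrac32\kappa B\om_0.
\end{align*}
Expressing $A$ and $\xi$ by $\tilde A$ and $\tilde\xi$ gives the formulas for
$\rho=0$, $\nu=1$. The general case follows from the Leibniz rule.
\end{proof}

Thus, as long as $\bar A$ is positive definite, the new pair is a dual pair when
\begin{equation}\label{factors}
\half d\kappa=\kappa^2\om_0+\kappa(\half\om_1-\om_3)-\om_2,\quad
2d\rho=\kappa\om_0-\om_1,\quad d\ln\nu=\tfrac52\kappa\om_0-\om_3.
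\end{equation}

\begin{lemma}\label{crit}
Let $(A,B)$ be admissible with $\b\neq0$, and suppose that $d_x\chi=\chi^*\b$ for a
function $\chi^*(x,s)$. Then $F=\a\sqrt\chi$ is dually flat if and only if, for
$|s|\leq b$,
\begin{equation}\label{master}
2\chi^*-s\chi^*_s+c_1(2\chi-s\chi_s)+s(c_3-\half c_1-c_2s^2)J=p\chi_{ss}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{chain}),
$$D_\sg F^2=\{2A\chi^*+(c_1A+c_2B^2)P+c_3BQ\}\,\delta B+pQ\,\delta A.$$
Since $\delta A\wedge\delta B\neq0$ for almost all $y$, this form is $\delta$-closed
exactly when the $A$-derivative of the braces equals $p\Phi_{BB}$. Now use
$\Phi_{AA}=-sJ/(2A)$, $B\Phi_{AB}=sJ$ and $\Phi_{BB}=\chi_{ss}$.
\end{proof}

Finally we integrate (\ref{pair}). We claim no novelty for this step. For the metric
it is a form of the Pick--Berwald theorem on quadrics \cite{NS}, and dual pairs are
the navigation data of the Randers metrics treated in \cite{LM}. We include a proof
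because we need this particular normal form.

\begin{lemma}\label{integrate}
Let $n\geq2$. The pair (\ref{model}) is a dual pair with
$p=(\lambda-\mu\zeta)/\sqrt w$ and $\bar b^2=b_0^2+X$. Every dual pair defined near
$x_0$, with $\bar b(x_0)=b_0$, is brought to the form (\ref{model}) by a projective
change at $x_0$.
\end{lemma}
\begin{proof}
We drop the bars. Given a dual pair, use (\ref{transf}) to choose $\Lambda$ and $v$
so that $a_{ij}=\delta_{ij}$, $\b=b_0dx^1$ and $\sg=0$ at the origin. By
(\ref{comp}), $(n+2)\sg=d\ln\det(a_{ij})$. So $\sg=-d\ln w$ with $w(0)=1$ and
$dw(0)=0$. With subscripts on functions denoting partial derivatives, the first
equation of (\ref{comp}) becomes
\begin{equation}\label{aw}
w\,\partial_ka_{ij}+w_ka_{ij}+w_ia_{jk}+w_ja_{ik}=0.
\end{equation}
In particular $\partial_ka_{ij}$ is totally symmetric. Hence a relation
$f_{ij}=h\,a_{ij}$ between functions $f,h$ gives $h_ka_{ij}=h_ia_{kj}$, and so
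forces $h$ to be constant.

We have $\Theta_y=-w^{-1}w_{jk}y^jdx^k$, and (\ref{I}) says $\Theta_y\wedge\xi=0$
for all $y$. Therefore $w_{ij}=\mu a_{ij}$, and $\mu$ is constant. Now (\ref{aw})
gives $(w^2)_{ijk}=0$, so $w^2=1+\mu|x|^2$. Let $\psi=|x|^2/(1+w)$, which is
$(w-1)/\mu$ if $\mu\neq0$ and $|x|^2/2$ if $\mu=0$. The Hessian of $\psi$ solves
(\ref{aw}) and equals $\delta_{ij}$ at the origin. By uniqueness along rays,
$a_{ij}=\psi_{ij}$. This is the metric in (\ref{model}).

Since $d\b=-\half\sg\wedge\b$, we can write $\b=\sqrt w\,d\zeta$ with $\zeta(0)=0$.
The second equation of (\ref{comp}) is then equivalent to
$$(w\zeta)_{ij}=(\sqrt w\,p+\mu\zeta)a_{ij}.$$
So $\sqrt w\,p+\mu\zeta$ is a constant $\lambda$, and $w\zeta=b_0x^1+\lambda\psi$.
The same equations show that (\ref{model}) is a dual pair. By (\ref{db}),
$db^2=2(\lambda-\mu\zeta)d\zeta=dX$.
\end{proof}

\section{Proof of Theorem \ref{main1}}
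Let $F=\a\phi(x,\b/\a)$ be dually flat and non-Riemannian near $x_0$. For the moment
we allow $n\geq2$. Choose a coframe $e^0=\b,e^1,\dots,e^{n-1}$ such that, with
$t=e^0(y)$ and $u^a=e^a(y)$,
$$B=t,\qquad A=\half|u|^2+R_0t^2,\qquad\text{so that}\qquad
R-R_0=\f{|u|^2}{2t^2}.$$
The index $k$ runs from $0$ to $n-1$, and $a,a'$ run from $1$ to $n-1$. The
coefficients of $dA$ are quadratic in $y$ and those of $dB$ are linear. Hence we may
write
\begin{equation}\label{split}
\begin{aligned}
D_\sg A&=A\om_1+B^2\om_2+\sum_k\big\{\half S_k(u,u)+t\langle C_k,u\rangle\big\}e^k,\\
D_\sg B&=p\xi+B\om_3+\sum_k\langle E_k,u\rangle e^k,
\end{aligned}
\end{equation}
with trace-free symmetric matrices $S_k$ and vectors $C_k,E_k\in\RR^{n-1}$. Let $C$
and $E$ be the square matrices with rows $C_a$ and $E_a$. There is a unique choice
of $\sg$ and $p$ for which
$$E_0=0,\qquad\operatorname{tr}C=0,\qquad\operatorname{tr}E=0.$$
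Indeed, these conditions determine $\sg|_H$, $\sg(V)$ and $p$ respectively. We make
this choice. All the coefficients are then smooth in $x$.

Call a function of $y$ {\it radial} if it depends only on $t$ and $|u|$. The
functions $P$ and $Q$ are radial, and so are the $f_k$ defined by
\begin{equation}\label{fk}
d_x\Phi+AP\om_1+B^2P\om_2+BQ\om_3=\sum_kf_ke^k.
\end{equation}
At a fixed $x$, a $\delta$-closed form is the same as a closed $1$-form in the
variables $(t,u)$. So both its invariant and its anti-invariant part under the
reflection $u\mapsto-u$, $e^a\mapsto-e^a$ are $\delta$-closed. By (\ref{chain}),
these parts of $D_\sg F^2$ are
\begin{align}
\Omega^+&=\big\{g+\half PS_0(u,u)\big\}e^0
+\sum_a\big\{\langle tPC_a+QE_a,u\rangle+pQu^a\big\}e^a,\notag\\
\Omega^-&=tP\langle C_0,u\rangle e^0+\sum_a\big\{f_a+\half PS_a(u,u)\big\}e^a,
\label{minus}
\end{align}
where $g=f_0+2R_0ptQ$ is radial.

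\begin{lemma}\label{step1}
If $n\geq3$, then all $S_k$, $C_k$, $E_k$ and $f_a$ vanish. In particular (\ref{S})
holds.
\end{lemma}
\begin{proof}
For a radial function let a dot denote the derivative with respect to $\half|u|^2$.
On the chosen half-space, $\dot P=\Gamma''/t^2$ and $P_t=-|u|^2\Gamma''/t^3$.

The mixed $(t,u)$-components of the closedness of $\Omega^+$ read
$$\big\{\partial_t(tPC+QE+pQI)-PS_0\big\}u=\big\{\dot g+\half\dot PS_0(u,u)\big\}u.$$
Fix $t$ and $|u|>0$. The matrix on the left is then fixed, and every vector of a
sphere is an eigenvector of it. So the matrix is scalar, and the factor on the right
is constant on the sphere. Choosing a sphere on which $\dot P\neq0$, we get $S_0=0$,
because $S_0$ is trace-free. The trace-free part of the matrix now gives
$\partial_t(tPC+QE)=0$ for $u\neq0$. By homogeneity, $tPC+QE$ equals $|u|$ times a
constant matrix. It is smooth at $(t,u)=(1,0)$, so it vanishes. Lemma \ref{indep}
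gives $C=E=0$.

The mixed components for $\Omega^-$ read
$$\partial_tf_a-tP(C_0)_a
=\f{\Gamma''}{t}\big\{(R-R_0)S_a(u,u)+\langle C_0,u\rangle u^a\big\}.$$
The left side is radial. So for every $R>R_0$ with $\Gamma''(R)\neq0$, the quadratic
form in braces is a multiple of $|u|^2$. Taking two such values of $R$, we see that
$S_a(u,u)$ and $\langle C_0,u\rangle u^a$ are both multiples of $|u|^2$. The first
is trace-free. The second vanishes at some $u\neq0$, since $n-1\geq2$. Hence $S_a=0$
and $C_0=0$.

It follows that $\partial_tf_a=0$, so $f_a=h_a|u|^2$ with $h_a$ independent of $y$.
The remaining components of the closedness of $\Omega^-$ give
$h_au^{a'}=h_{a'}u^a$. Thus $h_a=0$.
\end{proof}

\begin{lemma}\label{step2}
If $n\geq3$, the representation $F=\a\phi(x,\b/\a)$ can be chosen near $x_0$ so that
$b=1$, the pair $(A,B)$ is admissible, and $d_x\chi$ is a multiple of $\b$.
\end{lemma}
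\begin{proof}
Let $\b'$ be the multiple of $\b$ with $\b'(V)=F(V)$, and put
$$\a'^2=\chi(x,0)(\a^2-\b^2/b^2)+\b'^2.$$
Using $(\a',\b')$ in place of $(\a,\b)$, we may assume that $b=1$ and
$\chi(x,0)=\chi(x,1)=1$. By Lemma \ref{step1}, the form (\ref{fk}) vanishes on $H$
for every $y$.

For $y\in H$ we have $d_x\Phi=0$, $B=0$ and $P=2$, so $\om_1|_H=0$. Then (\ref{db})
gives $\om_2|_H=\om_3|_H$. For $y=V$ we have $d_x\Phi=0$, $B=1$ and $P+Q=2$, so
$\om_2|_H=\om_3|_H=0$. Finally, (\ref{fk}) gives $d_x\Phi|_H=0$ for all $y$.
\end{proof}

\begin{lemma}\label{step3}
If $n\geq3$ and $(A,B)$ is admissible with $\b\neq0$, then $\om_0,\om_1,\om_2,\om_3$
are closed.
\end{lemma}
\begin{proof}
Since $d\b=-\half\sg\wedge\b$, each $d\om_i$ vanishes on $H\times H$. Restrict
(\ref{II}) to $H\times H$. For $y\in H$ we get $(\varpi\wedge\xi)|_H=0$. As
$\dim H\geq2$, this gives $\varpi|_H=0$, and so $d\om_0=0$. For $y=V$ we get
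$d\sg|_H=0$.

Next restrict (\ref{I}) to $H\times H$ and put $y=\epsilon V+Y$ with $Y\in H$. The
coefficient of $\epsilon$ gives $(\Theta_V\wedge a(Y,\cdot))|_H=0$ for all $Y$.
Hence $\Theta_V|_H=0$.

Now take $y=Y\in H$ in (\ref{I}) and evaluate on $(Z,V)$ with $Z\in H$:
$$\half a(Y,Y)(d\sg+d\om_1)(Z,V)=\Theta_Y(V)\,a(Y,Z).$$
A nonzero $Y\perp Z$ shows that $d\sg+d\om_1=0$. Then $Y=Z$ shows that
$\Theta_Z(V)=0$. Thus $d\sg(Z,V)=\Theta_V(Z)-\Theta_Z(V)=0$, and $d\sg=d\om_1=0$.

Finally, for $y=V$ the forms $\Theta_y$, $\xi$ and $\varpi$ are multiples of $\b$.
So (\ref{I}) and (\ref{II}) give $d\om_2=d\om_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F$ be dually flat, and take the representation of Lemma \ref{step2}. Since
$\b\wedge d\b=0$, locally $\b$ is a nonzero multiple of $dz$ for some function $z$.
Then $\chi$ depends only on $z$ and $s$. By Lemma \ref{step3}, each $\om_i$ has the
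form $h_i(z)dz$. So (\ref{factors}) is a system of ordinary differential equations
in $z$. Solve it near $x_0$ with $\kappa=\rho=0$ and $\nu=1$ at $x_0$.

Lemma \ref{deform} gives a dual pair $(\ba,\bb)$ with $\bar b(x_0)=1$. Since the
deformation factors depend only on $z$, the ratio $F^2/\ba^2$ is a smooth function
of $z$ and $\bb/\ba$. By Lemma \ref{integrate}, a projective change brings the pair
to the form (\ref{model}). The functions $\zeta$ and $z\circ T$ have proportional
nonzero differentials, so we obtain (\ref{normal}).

For any metric of the form (\ref{normal}) we have $c_i=0$,
$\chi^*=\chi_\zeta/\sqrt w$ and $p=(\lambda-\mu\zeta)/\sqrt w$. So (\ref{master}) is
exactly (\ref{pde}). By Lemmas \ref{inv} and \ref{crit}, this completes the proof of
necessity and also proves sufficiency.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Where $\lambda-\mu\zeta\neq0$, we can use $\bar b^2=1+X$ as a variable in place of
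$\zeta$. Then (\ref{pde}) turns into (\ref{yupde}). If $\lambda\neq0$, this applies
on a neighborhood of the origin. If $\lambda=0\neq\mu$, it applies off the
hyperplane $x^1=0$. Undoing the projective change gives (i).

If $\lambda=\mu=0$, then $\ba=|y|$, $\bb=y^1$ and $\zeta=x^1$. Equation (\ref{pde})
says that $\chi_\zeta$ is $s^2$ times a function of $\zeta$, which gives (ii). The
last assertion is proved in Example \ref{ex3}.
\end{proof}

\section{Proof of Theorem \ref{main2}}
In this section $\phi=\phi(s)$, so that $d_x\Phi=0$ and $\Gamma$ does not depend on
$x$. Let $F$ be dually flat and non-Riemannian near $x_0$. After shrinking the
neighborhood, we can fix an interval $I$ on which $\Gamma''\neq0$, with
$\inf I>R_0(x)$ for all $x$.

\begin{lemma}\label{step4}
The given pair $(A,B)$ is admissible, for every $n\geq2$.
\end{lemma}
\begin{proof}
It suffices to prove the conclusion of Lemma \ref{step1}, for then (\ref{fk}) and
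Lemma \ref{indep} give $\om_i|_H=0$. So let $n=2$. Then $S_k$, $E_k$ and $C_1$
vanish by our normalization, and only $C_0$ and $f_1$ remain. By (\ref{Gamma}) and
(\ref{fk}) we can write
$$C_0=2c,\qquad f_1=t^2\{\tau\Gamma+\pi(R)\Gamma'\},\qquad\pi(R)=\pi_1R+\pi_0,$$
with smooth functions $c,\tau,\pi_0,\pi_1$ of $x$. The last three are an invertible
linear combination of the $e^1$-components of $\om_1,\om_2,\om_3$. We must show that
all four vanish.

Put $z=R-R_0=u^2/(2t^2)$. The closedness of (\ref{minus}) says
$\partial_tf_1=2ct\,\partial_u(uP)$, that is,
\begin{equation}\label{two1}
\tau(\Gamma-z\Gamma')+(\pi(R_0)-c)\Gamma'=z(\pi(R)+2c)\Gamma''.
\end{equation}
Differentiating in $R$ gives
\begin{equation}\label{two2}
z(\pi(R)+2c)\Gamma'''+\{(\tau+2\pi_1)z+3c\}\Gamma''=0.
\end{equation}
Suppose that $(c,\tau,\pi_0,\pi_1)\neq0$ on an open set. There the polynomial
$\pi+2c$ is nonzero, since otherwise (\ref{two2}) would force all four to vanish. On
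a smaller open set, either $b$ is constant or $db$ has no zeros.

{\it Case 1: $b$ is constant.} Formula (\ref{db}) still holds, because the extra
terms in (\ref{split}) vanish at $y=V$. Its $e^1$-component is $-b^4\pi(R_0)$, so
$\pi=\pi_1z$. If $c\neq0$, the leading coefficient in (\ref{two2}) has only simple
zeros. By Lemma \ref{order}, $\Gamma''$ would then have order $-\f32$ at $R_0$,
which is impossible. If $c=0$, then $\Gamma''$ is a nonzero multiple of a power
$z^N$, and $N\geq0$ by smoothness at $R_0$. This contradicts the boundedness of
$\Gamma'$.

{\it Case 2: $db\neq0$.} By (\ref{two2}), $\Gamma'''/\Gamma''$ agrees on $I$ with a
rational function. This function does not depend on $x$, and it has a pole at
$R_0(x)$ whenever $c(x)\neq0$. So $c$ vanishes outside finitely many level curves of
$b$, hence everywhere. Now
$$\pi\Gamma'''+(\tau+2\pi_1)\Gamma''=0.$$
Here $\tau+2\pi_1\neq0$, because $\Gamma''$ cannot be a nonzero constant. Divide
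$\tau$ and $\pi$ by $\tau+2\pi_1$. Then $\pi=-\Gamma''/\Gamma'''$ on $I$ and
$\tau=1-2\pi_1$, so both are independent of $x$.

For fixed $R>\inf I$, equation (\ref{two1}) is now affine in $R_0$. It holds for two
values of $R_0$, so it holds for all real $R_0$. Taking $R_0=R$ gives
$\tau\Gamma+\pi\Gamma'=0$ on $(\inf I,\infty)$. This contradicts Lemma \ref{indep}.
\end{proof}

Choose $b_1<b_0$ such that $J\not\equiv0$ on $[-b_1,b_1]$, and shrink the
neighborhood so that $b>b_1$. By Lemma \ref{crit}, at every point the numbers
$c_1,c_2,c_3,p$ satisfy (\ref{master}) on $[-b_1,b_1]$, with $\chi^*=0$. This is a
linear condition which does not depend on the point. If $p=0$, then $s=0$ gives
$c_1=0$, and then $c_2=c_3=0$. So the space of solutions has dimension at most one,
and there are constants $k_1,k_2,k_3$ with
\begin{equation}\label{k}
\om_1=k_1\om_0,\qquad\om_2=k_3\om_0,\qquad\om_3=(k_2+\half k_1)\om_0.
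\end{equation}
Under (\ref{k}), equation (\ref{master}) is $p$ times (\ref{ode}), and (\ref{db})
becomes
\begin{equation}\label{db2}
\half db^2=\Delta(b^2)\om_0.
\end{equation}
Differentiating (\ref{ode}) and using $J'=-s\chi'''$, we also find
\begin{equation}\label{J}
\Delta(s^2)J'+s(k_1+k_2-3k_3s^2)J=0.
\end{equation}

\begin{lemma}\label{step5}
The form $\om_0$ is closed, for every $n\geq2$.
\end{lemma}
\begin{proof}
By Lemma \ref{step3} we may take $n=2$. Suppose that $d\om_0\neq0$ on a connected
open set. By (\ref{db2}), $\Delta(b^2)=0$ there, so $b$ is constant. After rescaling
$\b$ and $s$ we have $b=1$ and $k_3=k_2+1$. Since $p\not\equiv0$, equation (\ref{J})
holds on $[-1,1]$. Put
$$m_0=k_2+\half(k_1+5),\qquad m_1=\half(k_1+1).$$
We first show that
\begin{equation}\label{ratio}
m_1\neq0,\qquad1\leq m_0/m_1\leq2.
\end{equation}
We have $\Delta(s^2)=(1-s^2)(1+k_3s^2)$ and $m_0-m_1=1+k_3$. If $m_0\neq m_1$, all
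zeros of $\Delta(s^2)$ are simple. Lemma \ref{order} at $s=1$ gives
$N=(2m_1-m_0)/(m_0-m_1)\geq0$, and so $m_0:m_1=(N+2):(N+1)$. If $m_0=m_1=0$, then
(\ref{J}) makes $J$ a nonzero multiple of $(1-s^2)^{-3/2}$, which is impossible.
This proves (\ref{ratio}).

Apply Lemma \ref{deform} with $\kappa=-1$, $\rho=0$, $\nu=1$, and write $\sg$ for
$\bar\sg$. The new pair is $(\half u^2,t)$, with $\bar\om_1=2m_1\om_0$,
$\bar\om_2=0$ and $\bar\om_3=m_0\om_0$. Thus
\begin{equation}\label{frame}
\begin{aligned}
dt&=\half t\sg+\sg(y)e^0+p(m_0te^0+ue^1),&\quad de^0&=-\half\sg\wedge e^0,\\
du&=\half u\sg+\sg(y)e^1+m_1pue^0,&\quad
de^1&=-\half\sg\wedge e^1+m_1p\,e^0\wedge e^1.
\end{aligned}
\end{equation}
For a function $f$ to which a weight $j$ is assigned, define functions
$\nabla_0f,\nabla_1f$ of weight $j+1$ by
$$df-\tfrac j2f\sg=(\nabla_0f)e^0+(\nabla_1f)e^1.$$
Weights add under products, and the Leibniz rule holds. For the new pair write
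$\Theta_y=\sum_k(\Theta_{k0}t+\Theta_{k1}u)e^k$. Give $p$ weight $1$ and
$\Theta_{kl}$ weight $2$. Put
$$q=\nabla_1p,\quad r=\Theta_{11},\quad h=\nabla_1q,\quad K=m_0+m_1,\quad
m=\tfrac14(3m_1-m_0).$$
Since $d\om_0=-q\,e^0\wedge e^1$, we have $q\neq0$. Also
$d\sg=(\Theta_{01}-\Theta_{10})e^0\wedge e^1$. Equations (\ref{I}) and (\ref{II})
become
$$\Theta_{00}=0,\quad3\Theta_{01}-\Theta_{10}=2m_1q,\quad
\Theta_{01}-3\Theta_{10}=2m_0q,\quad\nabla_0p=r-(2m_1-m_0)p^2.$$
So $\Theta_{01}=mq$, $\Theta_{10}=\tfrac14(m_1-3m_0)q$ and
$d\sg=\half Kq\,e^0\wedge e^1$. Applying $d$ to the definition of $\nabla_if$ now
gives
\begin{equation}\label{comm}
\nabla_0\nabla_1f-\nabla_1\nabla_0f=-m_1p\nabla_1f-\tfrac j4Kqf.
\end{equation}

From $\Theta_y=d(\sg(y))-\sg(y)\sg$ we get
$d\Theta_y=\sg\wedge\Theta_y-\sg(y)d\sg$. Expand this by (\ref{frame}). The
coefficients of $t$ and $u$ give
$$\nabla_0\Theta_{10}+Kp\Theta_{10}=0,\qquad
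\nabla_0\Theta_{11}-\nabla_1\Theta_{01}+2m_1p\Theta_{11}=0.$$
By (\ref{ratio}), none of $m_1-3m_0$, $m$, $K$ and $5m_1+m_0$ is zero. Hence
$$\nabla_0q=-Kpq,\qquad\nabla_0r=mh-2m_1pr.$$
Apply (\ref{comm}) in turn to $p$, $q$ and $r$. This gives
$$\nabla_1r=\tfrac14(17m_1-11m_0)pq,\qquad
\nabla_0h=-(K+m_1)ph-\tfrac32Kq^2,\qquad m\nabla_1h=9mqr.$$
So $\nabla_1h=9qr$. Finally apply (\ref{comm}) to $h$, which has weight $3$. The
terms in $pqr$ cancel, and what remains is
$$0=(9m+m_1+\tfrac{19}4K)qh=\tfrac52(5m_1+m_0)qh.$$
Thus $h\equiv0$. The formula for $\nabla_0h$ then gives $Kq^2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
{\it Necessity.} By Lemma \ref{step5}, $\om_0$ is locally exact. So there is a
function $X$ near $x_0$ with $dX=2M(X)\om_0$ and $X(x_0)=0$. Put
\begin{equation}\label{choice}
\kappa=-k_3X,\qquad e^{-\rho}=\eta(X),\qquad\nu=\sqrt{M(X)}/\eta(X).
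\end{equation}
Since $\kappa^2-k_2\kappa-k_3=-k_3M$, we have
$$\half d\kappa=(\kappa^2-k_2\kappa-k_3)\om_0,\quad2d\rho=(\kappa-k_1)\om_0,\quad
d\ln\nu=(\tfrac52\kappa-k_2-\half k_1)\om_0.$$
By (\ref{k}) these are the equations (\ref{factors}). So the deformed pair is a dual
pair, and it agrees with $(\a,\b)$ at $x_0$. Moreover
$\half d\bar b^2=\bar p\bb=M\om_0=\half dX$, so $X=\bar b^2-b_0^2$. By Lemma
\ref{integrate}, after a projective change the pair is (\ref{model}) and $X$ is the
function in (\ref{zeta}). Inverting the deformation gives (\ref{explicit}).

If $\lambda=\mu=0$, this is (a). Otherwise $p\neq0$ on a dense set. Then (\ref{ode})
holds at all values taken by $\b/\a$, and we are in case (b).

{\it Sufficiency.} Case (a) follows from Lemma \ref{inv}. In case (b), the pair
(\ref{explicit}) is a deformation of (\ref{model}) as in Lemma \ref{deform}, so it
is admissible. Deforming it by (\ref{choice}) returns the dual pair (\ref{model}).
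Hence $\om_0=dX/(2M)$ and (\ref{factors}) holds. These equations determine $\om_1$,
$\om_3$ and $\om_2$, which by the computation above are given by (\ref{k}). So
(\ref{master}) follows from (\ref{ode}), and $F$ is dually flat.

{\it The value $\phi'(0)$.} Suppose that (b) holds and $\phi'(0)=0$, so that
$J(0)=0$. Replacing $s$ by $-s$ if necessary, assume that $J\not\equiv0$ on
$[0,b_0]$. Let $[0,s_0]$ be the largest interval on which $J=0$, so that $s_0<b_0$.
By (\ref{J}) and Lemma \ref{order}, $s_0$ is a multiple zero of $\Delta(s^2)$. Thus
$k_2=-2s_0^{-2}$ and $k_3=-s_0^{-4}$. On $[0,s_0]$, equation (\ref{ode}) gives
$\chi=\chi(0)(1+k_1s^2)$. Since $\chi(s_0)>0$,
$$k_1+k_2-3k_3s_0^2=k_1+s_0^{-2}>0.$$
As $\Delta(s^2)\geq0$, equation (\ref{J}) shows that $J^2$ is non-increasing just to
the right of $s_0$. So $J=0$ there, contrary to the choice of $s_0$.

{\it The zeros of $\b$.} Under the additional hypotheses, $F$ is non-Riemannian at
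every point of $U_0=\{\b\neq0\}$. The number $b_1$ above may be taken arbitrarily
small. Hence (\ref{S}) and (\ref{k}) hold on all of $U_0$ with the same constants,
and $d\om_0=0$ there. Taking traces in (\ref{comp}),
\begin{align*}
d\ln\det(a_{ij})&=(n+2)\sg+(nk_1+2k_3b^2)p\b,\\
a^{jk}\partial_kb_j&=\tfrac32\sg(V)+\{n+(k_2+\half k_1)b^2\}p.
\end{align*}
On a small ball $W$ around a boundary point of $U_0$, this linear system for
$(\sg,p)$ is uniquely solvable. So $\sg$ and $p$ extend smoothly to $W$, and
(\ref{comp}) and (\ref{II}) hold on $W\cap\overline{U_0}$. They bound $\partial_kb_j$
and $dp$ by a constant times $|p|+b$. Thus $\mathcal E=p^2+\sum b_i^2$ satisfies
$|d\mathcal E|\leq\mathrm{const}\cdot\mathcal E$ on $W\cap\overline{U_0}$.

The set $W'=\{x\in W\cap\overline{U_0}:\mathcal E(x)>0\}$ is open. Indeed, at a zero
of $\b$ in $W'$ the matrix $\partial_kb_j=pa_{jk}$ is invertible, so the zero is
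isolated. By Gronwall's inequality, a segment in $W$ which starts in $W'$ cannot
leave $W'$. So $W'=W$.

It follows that $\overline{U_0}\cap U$ is open, hence equal to $U$, and that the
zeros of $\b$ are isolated and satisfy $p\neq0$. By continuity, (\ref{S}), (\ref{k})
and $d\om_0=0$ hold on $U$. The proof of necessity now applies at each zero, with
$b_0=0$ and $\lambda\neq0$.
\end{proof}

\section{Solutions of equation (\ref{pde})}\label{s5}
Equation (\ref{pde}) can be solved by the method which Yu used for (\ref{yupde}) in
\cite{YuG}. The following form of the result remains valid where $\lambda-\mu\zeta$
vanishes.

\begin{proposition}\label{solve}
The smooth solutions of (\ref{pde}) are the functions
$$\chi=k(\zeta)+m(\zeta)s^2+sJ(\zeta,0)
-\f12\int_0^s(s-t)^2\,\f{J_s(\zeta,t)}{t}\,dt,$$
where $k,m,J$ are smooth and
\begin{equation}\label{transport}
k'=(\lambda-\mu\zeta)m,\qquad J_s(\zeta,0)=0,\qquad
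sJ_\zeta+(\lambda-\mu\zeta)J_s=0.
\end{equation}
\end{proposition}
\begin{proof}
For any smooth $\chi$, the function $J=\chi_s-s\chi_{ss}$ satisfies
$J_s=-s\chi_{sss}$, and the displayed expression is Taylor's formula. Conversely,
any smooth $k,m,J$ with $J_s(\zeta,0)=0$ arise in this way. Let $Z$ be the left side
of (\ref{pde}) minus the right side. Then
$Z(\zeta,0)=2k'-2(\lambda-\mu\zeta)m$ and $sZ_s=sJ_\zeta+(\lambda-\mu\zeta)J_s$.
\end{proof}

The last equation of (\ref{transport}) says that $J$ is constant along the regular
arcs of the curves $X-s^2=\mathrm{const}$. For instance, one may take $J=f(X-s^2)$
with any smooth $f$.

\begin{corollary}\label{rev}
Suppose that a metric (\ref{normal}) satisfying (\ref{pde}) is non-Riemannian at the
origin, reversible, and real analytic in $y\neq0$. Then $\lambda=\mu=0$, so the
metric belongs to the family (ii) of Corollary \ref{conj}.
\end{corollary}
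\begin{proof}
Since $\chi$ is even in $s$, we have $J(\zeta,0)=0$. Where $\lambda-\mu\zeta\neq0$,
the characteristics of (\ref{transport}) cross the line $s=0$ transversally. So
$J=0$ for small $s$, and $F^2$ is quadratic on an open cone. By analyticity $F$ is
Riemannian at all such points. If $(\lambda,\mu)\neq(0,0)$, these points accumulate
at the origin, a contradiction.
\end{proof}

\section{Some explicit examples}\label{s6}

\begin{example}\label{ex1}
Let $F_0=|y|\phi(b_0y^1/|y|)$ be a Minkowski norm and let
$\ell=1+\langle v,x\rangle$. By Lemma \ref{inv},
$$F=\ell^{-3/2}F_0\big(\ell y-\langle v,y\rangle x\big)$$
is a dually flat $\ab$-metric on $\{\ell>0\}$. By Theorem \ref{main2}, every dually
flat $\ab$-metric with $\phi'(0)=0$ has this form near a non-Riemannian point, up to
an affine change of coordinates.
\end{example}

\begin{example}\label{ex2}
Let $r=\sqrt{|x|^2+c}$, $\a=r^{1/2}|y|$ and $\b=r^{-1/2}\xy$. On a relatively compact
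open subset of $\{|x|^2+c>0\}$, and for small $\varepsilon\neq0$,
$$F^2=\a^2+2\varepsilon\a\b+\b^2=\tfrac13[r^3]_{x^ix^j}y^iy^j+2\varepsilon|y|\xy$$
defines a Finsler metric. It is dually flat, because
$d(|y|\xy)=\delta(\tfrac13|y|^3)$. Here $\phi'(0)=\varepsilon$,
$(k_1,k_2,k_3)=(1,-1,0)$ and $\Delta(b^2)=c/r^2$. For $c\leq0$ these data are covered
by Theorem \ref{main2}, but not by the formulas of Theorem \ref{yu}, even when
$n\geq3$.
\end{example}

\begin{example}\label{ex3}
Let $n\geq3$. For small $\varepsilon>0$ and $0<x^1<\varepsilon$, put
$$F^2=|y|^2+\varepsilon\f{(y^1)^4}{|y|^2}+x^1(y^1)^2.$$
This is a dually flat Finsler metric of the family (ii). It is a general
$\ab$-metric with $\a=|y|$ and $\b=e^{x^1}y^1$, since then $x^1=\ln b$.

A linear isometry between two of its tangent norms preserves the denominator $|y|^2$
up to a factor. So the ratio of the maximum to the minimum of $F^2/|y|^2$ is an
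invariant of the tangent norm. This ratio is $1+\varepsilon+x^1$.

Suppose that $F$ had the form conjectured by Yu on some open set, in any coordinates.
If $\bar b$ were locally constant, nearby tangent norms would be isometric, which
they are not. So $d\bar b\neq0$ at some point. There, after a constant rescaling of
$\bb$, Lemma \ref{integrate} gives (\ref{normal}) and (\ref{pde}) with
$\lambda\neq0$. This contradicts Corollary \ref{rev}.
\end{example}

\begin{example}\label{ex4}
Let $n=2$. For small $\varepsilon>0$ and $0<x^1,x^2<\varepsilon$, put
$$F^2=|y|^2+\varepsilon\f{(y^1)^4}{|y|^2}+x^1(y^1)^2-x^2(y^2)^2.$$
This metric is dually flat and has the form $|y|\phi(x,y^1/|y|)$. As in Example
\ref{ex3}, the ratio $(1+\varepsilon+x^1)/(1-x^2)$ is an invariant of the tangent
norm. The maximum of $F^2/|y|^2$ is attained only on the $y^1$-axis, so the only
linear reflections preserving $F$ are the two coordinate reflections.

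For a metric (\ref{normal}), the line $\ker\bb$ is the $(-1)$-eigenspace of such a
reflection, and the tangent norms are isometric along its integral curves. But our
invariant is not constant along any coordinate line. Hence the hypothesis $n\geq3$
cannot be removed from Theorem \ref{main1}.
\end{example}

\end{document}
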